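\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}

\title{Brascamp-Lieb inequalities for big classes\\ on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Loomis-Whitney inequality of Lehmann and Xiao to arbitrary finite collections of meromorphic fibrations of a compact K\"ahler manifold. We determine exactly the exponents for which the volume of a big class is bounded by a product of powers of its restricted volumes on the fibers. The constant is one when the tangent spaces to the fibers satisfy the Brascamp-Lieb condition. It is also one, for all admissible exponents, when the fibers are curves or hypersurfaces. For uniform covers we show that only product classes give equality.
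\end{abstract}

\section{Introduction}

The inequalities of Loomis-Whitney, Bollob\'as-Thomason and Brascamp-Lieb bound the volume of a convex body by the volumes of its projections. In the dictionary of Lehmann and Xiao \cite{LX}, a convex body becomes a big $(1,1)$-class and a projection becomes a fibration. In this paper we study which projection inequalities hold on the complex side of this dictionary.

Let $X$ be a compact K\"ahler manifold of dimension $n\geq 2$. For a big class $L$ and a meromorphic fibration $f$ with general fiber $F$ of dimension $d$, we set
\[
v(L)=\frac{\vol(L)}{n!},\qquad v_f(L)=\frac{\vol_f(L)}{d!}=\frac{\langle L^d\rangle\cdot F}{d!},
\]
where the positive product is computed on a resolution of $f$. Fix fibrations $f_1,\dots,f_m$ with fiber dimensions $1\leq d_i\leq n-1$, fix real exponents $p_i>0$, and put $P=\sum p_i$. We ask whether
\begin{equation}\label{BL}
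v(L)\leq C\prod_{i=1}^m v_{f_i}(L)^{p_i}\quad\text{for all big classes $L$ on all K\"ahler modifications of $X$.}
\end{equation}
When $X$ is projective and birational to a product of curves, \cite[Theorem 8.1]{LX} proves \eqref{BL} with $C=1$ for the $n$ maps to the curves and $p_i=1/(n-1)$. It also describes equality when these maps are morphisms. The complementary projections, with $p_i=1$, are treated in \cite[Proposition 8.2]{LX}.

Write $V_f\subset T_xX$ for the tangent space to the fiber of $f$ at a general point $x$, and put $V_i=V_{f_i}$. We consider two conditions:
\begin{align}
&\sum_i p_id_i=n,\quad \sum_i p_i\dim(V_i\cap V_g)\leq \dim V_g\ \text{ for every fibration $g$ of $X$;}\tag{F}\\
&\sum_i p_id_i=n,\quad \sum_i p_i\dim(V_i\cap W)\leq \dim W\ \text{ for every subspace $W\subset T_xX$.}\tag{T}
\end{align}
Condition (T) is the finiteness criterion of \cite{BCCT}, written in dual form. It implies (F), and the converse is false (Example \ref{heis}). Our first result gives the full range of exponents.

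\begin{thrm}\label{range}
The inequality \eqref{BL} holds for some constant $C$ if and only if {\rm (F)} holds. In that case it holds with
\[
C=n!\prod_i (d_i!)^{p_i}\leq (n!)^2 .
\]
\end{thrm}

Our second result removes the loss in the constant in two situations.

\begin{thrm}\label{sharp}
\begin{enumerate}
\item[\rm (a)] Assume {\rm (T)}. Then $(f_1,\dots,f_m)$ is generically finite onto its image, say of degree $D$, and \eqref{BL} holds with $C=D^{1-P}\leq 1$.
\item[\rm (b)] Assume {\rm (F)}, and assume that each $d_i$ is $1$ or $n-1$. Then \eqref{BL} holds with $C=1$.
\end{enumerate}
\end{thrm}

In particular, for $n\leq 3$ every inequality \eqref{BL} that holds with some constant holds with $C=1$. This value cannot be lowered in general, because it is attained in the following setting.

\begin{thrm}\label{equal}
Let $X$ be bimeromorphic to a product $Y_1\times\dots\times Y_r$ of compact K\"ahler manifolds. Let $f_i$ be the projection forgetting the factors indexed by $I_i$. Assume that $\sum_{i:\,j\in I_i}p_i=1$ for each $j$, and that any two indices are separated by some $I_i$. Then a big class $L$ satisfies
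\[
v(L)=\prod_i v_{f_i}(L)^{p_i}
\]
if and only if it contains a positive current with minimal singularities which equals $\sum_j\pr_j^*T_j$ on a dense Zariski open set, for some closed positive currents $T_j$ on $Y_j$.
\end{thrm}

The separation hypothesis can always be arranged by grouping factors. Theorem \ref{equal} contains the equality statement of \cite{LX} and does not require the maps to be morphisms.

The closest earlier work is that of Huh, Micha{\l}ek, Wang and Xiao. Among other correlation inequalities, they prove an analogue of the uniform cover inequality of \cite{BT} for nef divisors on projective varieties \cite[Proposition 4.7]{HMWX}. For divisor classes, this gives the inequality in the setting of Theorem \ref{equal}. The case of two complementary fibrations follows from the reverse Khovanskii-Teissier inequality \cite{LX,JL}. In these inequalities the cycles are cut out by subsets of a single list of $n$ classes, like coordinate subspaces. Our fibrations need no such compatibility. For instance, Theorem \ref{sharp}(a) applies with $p_i=1/2$ to five fibrations of a fivefold by surfaces with general tangent planes.

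The proof of Theorem \ref{sharp}(a) uses the Monge-Amp\`ere method of \cite{Pop,LX}. The proof of Theorem \ref{range} adapts to K\"ahler classes the successive minima of \cite{AI} and the differentiation arguments of \cite{Nad,EKL,Nak}. Theorem \ref{sharp}(b) also uses reduction to positive characteristic. We have not been able to settle the following question.

\begin{ques}
Does (F) imply \eqref{BL} with $C=1$ when (T) fails and some $d_i$ satisfies $2\leq d_i\leq n-2$?
\end{ques}

\section{Preliminaries}

\subsection{Fibrations and positive currents}

A \emph{fibration} is a dominant meromorphic map $f:X\dashrightarrow Z$ to a compact K\"ahler manifold whose resolution has connected fibers. We allow $Z$ to be a point. Stein factorization and a change of model turn any dominant meromorphic map from $X$ into a fibration with the same $V_f$.

If $f$ is a morphism, $\mu$ is a smooth probability measure on $Z$, and $T\in L$ has minimal singularities, then
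\[
v_f(L)=\frac1{d!}\int_X\langle T^d\rangle\wedge f^*\mu .
\]
This is unchanged by modifications, so we always assume that the $f_i$ are morphisms. We abbreviate $v=v(L)$ and $v_i=v_{f_i}(L)$, and we normalize $dd^c$ by $dd^c\log|z|=\delta_0$. We will use three standard facts.

\begin{itemize}
\item[(P1)] On suitable modifications, a big class $L$ is the sum of a K\"ahler class $\omega$ and an effective $\mathbb R$-divisor, with $v(\omega)$ arbitrarily close to $v(L)$ \cite{Bou}. Since $v_f(\omega)\leq v_f(L)$, it suffices to prove \eqref{BL} for K\"ahler classes.
\item[(P2)] Let $\mu$ be a probability measure on $X$ with $L^q$ density, $q>1$. A big class $L$ contains a current $T$ with minimal singularities such that $\langle T^n\rangle=\vol(L)\mu$. Its sup-normalized potential differs from a fixed potential with minimal singularities by a function bounded in terms of the $L^q$ norm \cite[Theorem 4.1]{BEGZ}. These potentials are locally bounded on the ample locus of $L$.
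\item[(P3)] Let $T$ be a closed positive $(1,1)$-current with bounded potential on an open subset of $\mathbb C^n$. Let $H$ be the matrix of its absolutely continuous part, so that $T_{ac}^n/n!=\det H\,dV$. Mollification and Fatou's lemma give $T^d\wedge\Theta\geq T_{ac}^d\wedge\Theta$ for continuous positive forms $\Theta$. By the mixed Monge-Amp\`ere inequality \cite{Din}, the following are equivalent for $0\leq h\in L^1$:
\[
T^n/n!\geq h\,dV;\qquad \det H\geq h\text{ a.e.};\qquad \tr(AT)\geq nh^{1/n}\text{ for all constant $A>0$ with }\det A=1 .
\]
The last condition is preserved under weak limits of $T$ and $L^1$ limits of $h$.
\end{itemize}

\subsection{Relations and quotients}

A \emph{relation} is an irreducible closed analytic subset $R\subset X\times X$ containing the diagonal $\Delta$. A fibration $g$ defines a relation $\Sigma(g)$, the closure of the set of pairs lying in a common general fiber. Given relations $R$ and $R'$, consider
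\[
\{(x,y,z):(x,y)\in R,\ (y,z)\in R'\}.
\]
A \emph{composite} of $R$ with $R'$ is the image, under $(x,y,z)\mapsto(x,z)$, of an irreducible component of this set which dominates the middle factor. We need the following form of Campana's quotient \cite{Cam}.

\begin{lem}\label{quot}
For any set $\mathcal R$ of relations there is a fibration $g$ such that $\Sigma(g)$ contains all members of $\mathcal R$, and is obtained from $\Delta$ by composing at most $\dim V_g$ times with members of $\mathcal R$.
\end{lem}

\begin{proof}
For general $y$, monodromy permutes the irreducible components of $\{x:(x,y)\in R\}$ transitively, so each of them contains $y$. The same holds for $\{z:(y,z)\in R'\}$. Hence every composite of $R$ with $R'$ contains both $R$ and $R'$.

Start with $\Sigma=\Delta$, and replace $\Sigma$ by a strictly larger composite with a member of $\mathcal R$ for as long as possible. This stops after at most $\dim\Sigma-n$ steps, and the final $\Sigma$ contains all members of $\mathcal R$.

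There is a dense Zariski open set $X^0$ such that, for each $R$ used in the construction, the conditions $(x,y)\in\Sigma$, $(y,z)\in R$ and $y\in X^0$ imply $(x,z)\in\Sigma$. A general pair in $\Sigma$ is joined by a chain of these relations with all vertices in $X^0$. Thus the fibers of $\Sigma$ over the first factor satisfy $\Sigma_y\subset\Sigma_x$ for general $(x,y)\in\Sigma$. They have the same pure dimension and volume, so they are equal.

Let $g$ be the meromorphic map $x\mapsto\Sigma_x$ to the cycle space. Since $y\in\Sigma_y$, over a Zariski open set $\Sigma$ is exactly $\{g(x)=g(y)\}$. As $\Sigma$ is irreducible, so is the general fiber of $g$.
\end{proof}

We call $g$ the \emph{quotient} by $\mathcal R$. By construction, $\Sigma(g)\subset\Sigma(g')$ whenever $\Sigma(g')$ contains all members of $\mathcal R$.

\section{Monge-Amp\`ere equations and the Brascamp-Lieb inequality}

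In convex geometry, mass transport reduces the Brascamp-Lieb inequality to an inequality of Ball and Barthe for determinants \cite{Bar}. Our subspaces $V_i$ vary with the point, so we need a version that is stable under perturbation. The following lemma is known in substance (see \cite{BCCT,GGOW}).

\subsection{Determinants}

For subspaces $V_i\subset\mathbb C^n$ of dimension $d_i$, let $\Pi_i$ be the orthogonal projections. Let $\det(H|V_i)$ denote the determinant of the restriction of a Hermitian form $H$.

\begin{lem}\label{det}
\begin{enumerate}
\item[\rm (1)] If $\sum p_i\Pi_i=\Id$, then $\det H\leq\prod\det(H|V_i)^{p_i}$ for all $H\geq0$. Equality for $H>0$ implies $HV_i=V_i$ for all $i$.
\item[\rm (2)] For every $\epsilon>0$ there is $\delta>0$ such that $\|\sum p_i\Pi_i-\Id\|<\delta$ implies $\det H\leq(1+\epsilon)\prod\det(H|V_i)^{p_i}$ for all $H\geq 0$.
\item[\rm (3)] If the $V_i$ satisfy {\rm (T)}, then $\|\sum p_i\Pi_i-\Id\|$ can be made arbitrarily small by changing the inner product.
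\end{enumerate}
\end{lem}

\begin{proof}
Choose an orthonormal basis in which $H$ is diagonal, with entries $h_1\leq\dots\leq h_n$. By the Cauchy-Binet formula,
\[
\det(H|V_i)=\sum_{|I|=d_i}w_{i,I}\prod_{j\in I}h_j ,
\]
where the $w_{i,I}$ are the squared moduli of the coordinates of a unit Pl\"ucker vector of $V_i$. We have $\sum_Iw_{i,I}=1$ and $\sum_{I\ni j}w_{i,I}=(\Pi_i)_{jj}$. The arithmetic-geometric mean inequality now gives (1). In case of equality each Pl\"ucker vector is an eigenvector of $\bigwedge^{d_i}H$, so $HV_i=V_i$.

If (2) fails, take counterexamples with $\delta\to0$ and $H$ diagonal. Along a subsequence the subspaces converge to a configuration as in (1), with weights $w^\infty_{i,I}$. Since $w_{i,I}\geq(1-o(1))w^\infty_{i,I}$ for all $i$ and $I$, this contradicts (1).

For (3), we claim that $\Psi(H)=\sum p_i\log\det(H|V_i)-\log\det H$ is bounded below. It suffices to check this along a sequence of forms whose ordered eigenbases converge, say to $e_1,\dots,e_n$. Let $J_i$ be the set of $j$ at which $\dim (V_i\cap\langle e_1,\dots,e_j\rangle)$ jumps. Then $w_{i,J_i}$ has a positive limit, so
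\[
\Psi(H)\geq\sum_j b_j\log h_j-O(1),\qquad b_j=\sum_{i:\,j\in J_i}p_i-1 .
\]
By (T), the partial sums of the $b_j$ are nonpositive and their total is zero. Summation by parts proves the claim.

The space of inner products is a complete Riemannian manifold, so $\Psi$ has points with arbitrarily small gradient. Its gradient at $H$ is $\sum p_i\Pi_i-\Id$, with the projections taken with respect to $H$.
\end{proof}

\subsection{The inequality for big classes}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Since $d_i<n$, we have $P>1$. Taking $W=\bigcap V_i$ in (T) gives $W=0$, so $f=(f_1,\dots,f_m)$ is generically finite onto its image.

Fix $\epsilon>0$, and let $\delta<\epsilon$ be as in Lemma \ref{det}(2). A general point of the image has a neighborhood whose preimage $U$ consists of $D$ sheets. We pull back the same centered coordinates $z$ to each sheet. By Lemma \ref{det}(3), after a linear change of coordinates and shrinking, we have $\|\sum p_i\Pi_i-\Id\|<\delta$ throughout $U$ for the Euclidean form $\beta$.

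Let $\mu_i$ be smooth probability measures on the targets of the $f_i$. On $U$, define
\[
\frac{\beta^{d_i}}{d_i!}\wedge f_i^*\mu_i=\rho_i\,dV,\qquad \rho=\prod_i\rho_i^{p_i/(P-1)},\qquad M=\int_U\rho\,dV .
\]
The measures chosen below have $M>0$. By (P2) we solve $\langle T^n\rangle/n!=vM^{-1}1_U\rho\,dV$ in the class $L$. By (P3),
\[
\det H=v\rho/M\ \text{ a.e. on }U,\qquad \int_U\det(H|V_i)\rho_i\,dV\leq v_i .
\]
H\"older's inequality and Lemma \ref{det}(2) give
\[
\prod_iv_i^{p_i/P}\geq\int_U\prod_i\big(\det(H|V_i)\rho_i\big)^{p_i/P}dV\geq\Big(\frac{v}{(1+\epsilon)M}\Big)^{1/P}M .
\]
Therefore
\begin{equation}\label{mass}
vM^{P-1}\leq(1+\epsilon)\prod_iv_i^{p_i}.
\end{equation}

It remains to choose the $\mu_i$. Take centered coordinates $w$ on the target of $f_i$ such that $|df_i(0)z|=|z-\Pi_iz|$, where $\Pi_i$ is now taken at the origin. Let $\mu_i$ be the Gaussian with density $r^{-2(n-d_i)}e^{-\pi|w|^2/r^2}$, multiplied by a fixed cutoff function and normalized. Since $\sum p_i(n-d_i)=(P-1)n$, as $r\to0$ we have
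\[
r^{2n}\rho(rz)\longrightarrow e^{-\pi\langle Az,z\rangle},\qquad A=\Id+\frac{\Id-\sum p_i\Pi_i}{P-1}.
\]
Fatou's lemma gives $\liminf M\geq D/\det A$. Letting $r\to 0$ and then $\epsilon\to0$ in \eqref{mass} finishes the proof.
\end{proof}

\section{Successive minima and the range of exponents}

For finite subsets of a lattice, the Brascamp-Lieb inequality holds if and only if the corresponding inequality of ranks holds for all subgroups \cite{CDKSY}. In toric geometry subgroups give fibrations, which suggests condition (F).

To prove Theorem \ref{range}, we attach to a K\"ahler form $\omega$ a chain of fibrations and a sequence of numbers $\lambda_j$. These are variants of the successive minima of line bundles in \cite{AI}. The principle that small minima produce fibrations goes back to \cite{HK}.

\subsection{Base loci along the diagonal}

Let $\PP$ be the set of quasi-psh functions $\Phi(x,y)$ on $X\times X$ such that
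\[
M\omega_x+\omega_y+dd^c\Phi\geq0\quad\text{for some }M>0 .
\]
We view $\Phi$ as a family of $\omega$-psh functions of $y$ with parameter $x$. We write $\nu(\Phi,R)$ for the generic Lelong number along $R$. For $t>0$, let $\BB_t$ be the common polar set of all $\Phi\in\PP$ with $\nu(\Phi,\Delta)>t$.

Applying Demailly's regularization \cite{Dem92} to $(1-\epsilon)\Phi$, we can approximate $\Phi$ by members of $\PP$ with analytic singularities, whose Lelong numbers converge from below to those of $\Phi$. So such functions suffice to define $\BB_t$, and $\BB_t$ is analytic. If $\BB_t\neq X\times X$, the maximum of finitely many of them is a function $\Phi_t\in\PP$ which satisfies $\nu(\Phi_t,\Delta)>t$ and is locally bounded off $\BB_t$.

The sets $\BB_t$ increase with $t$. They equal $\Delta$ for small $t$. They equal $X\times X$ for large $t$, since Lelong numbers of $\omega$-psh functions are bounded.

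The next two lemmas are transcendental versions of the differentiation lemma of \cite{EKL,Nak} and the product lemma of \cite{Nad}.

\begin{lem}\label{diff}
If a relation $R$ lies in $\BB_s$, then $\nu(\Phi,R)\geq\nu(\Phi,\Delta)-s$ for all $\Phi\in\PP$.
\end{lem}

\begin{proof}
We may assume that $\Phi$ has analytic singularities. Suppose that $\nu(\Phi,R)<b<\nu(\Phi,\Delta)-s$. Choose finitely many closed coordinate balls $\{|x|_a\leq3\}$ such that the balls $\{|x|_a<1\}$ cover $X$. For $M'$ large and $|x|_a<2$, put
\[
\Phi_a(x,y)=\inf_{0<r<1}\Big(\sup_{|w|\leq r}\big(\Phi(x+w,y)+M'|x+w|_a^2\big)-b\log r\Big).
\]
By Kiselman's minimum principle \cite{Kis}, $\omega_y+dd^c\Phi_a\geq0$.

Restricting $r$ to $(0,r_0)$ changes the infimum by at most $b\log(1/r_0)$, and coordinate changes are bi-Lipschitz. Hence the differences $\Phi_a-\Phi_{a'}$ are bounded on overlaps. For $K$ large, the function $\Psi=\max_a(\Phi_a-K|x|_a^2)$ therefore belongs to $\PP$.

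Near $\Delta$ we have $\Phi\leq\nu(\Phi,\Delta)\log|x-y|+O(1)$. Taking $r=|x-y|$ gives
\[
\nu(\Psi,\Delta)\geq\nu(\Phi,\Delta)-b>s,
\]
so $\Psi=-\infty$ on $R$. On the other hand, at a general point $(x,y)\in R$ the second projection $R\to X$ is a submersion. The order of an ideal along $R$ can thus be read on the slice with $y$ fixed. So $\Phi(\cdot,y)$ has Lelong number $\nu(\Phi,R)<b$ at $x$. This makes $\Psi(x,y)$ finite, a contradiction.
\end{proof}

\begin{lem}\label{prod}
If $R\subset\BB_s$ and $R'\subset\BB_{s'}$ are relations, then every composite of $R$ with $R'$ lies in $\BB_{s+s'}$.
\end{lem}

\begin{proof}
Let $\Phi\in\PP$ have analytic singularities and $\nu(\Phi,\Delta)>s+s'$. By Lemma \ref{diff}, $\tau=\nu(\Phi,R)>s'$. The Schwarz lemma gives
\begin{equation}\label{schwarz}
\Phi(x,z)\leq\tau\log\operatorname{dist}(y,z)+O(1),\quad\text{uniformly for }(x,y)\in R.
\end{equation}

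We turn $\Phi$ into a family with parameter $y$. After resolving singularities, factor the second projection of $R$ as
\[
\widetilde R\xrightarrow{\ q\ }\widetilde X\xrightarrow{\ \pi\ }X .
\]
Here the spaces are compact K\"ahler manifolds, $q$ has connected fibers of general dimension $k$, and $\pi$ is generically finite. Let $\xi:\widetilde R\to X$ be the first projection. Let $\eta$ be a K\"ahler form on $\widetilde R$ with $q_*\eta^k=1$. Over the smooth locus of $q$, the average
\[
A(\tilde y,z)=\int_{q^{-1}(\tilde y)}\Phi(\xi(\cdot),z)\,\eta^k
\]
is $(\gamma+\omega_z)$-psh, where $\gamma=Mq_*(\xi^*\omega\wedge\eta^k)$. This is clear for smooth $\Phi$ and follows in general by decreasing approximation.

Since $\pi^*\omega$ is big, for $M'$ large there is a quasi-psh function $u$ on $\widetilde X$, smooth on a dense Zariski open set, with $M'\pi^*\omega+dd^cu\geq\gamma$. For general $y$, set
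\[
\Psi(y,z)=\max_{\pi(\tilde y)=y}\big(A(\tilde y,z)+u(\tilde y)\big).
\]
This function is bounded above, so it extends to a member of $\PP$. By \eqref{schwarz}, $\nu(\Psi,\Delta)\geq\tau>s'$. Hence $\Psi=-\infty$ on $R'$.

Let $(y,z)\in R'$ with $y$ general. Then $A(\tilde y,z)=-\infty$ for every $\tilde y$ over $y$. On the connected manifold $q^{-1}(\tilde y)$, the function $\Phi(\xi(\cdot),z)$ is either integrable or identically $-\infty$. Thus $\Phi(x,z)=-\infty$ whenever $(x,y)\in R$. The polar set of $\Phi$ is closed, so it contains every composite.
\end{proof}

\subsection{Volume estimates}

Let $g_t$ be the quotient by the components of $\BB_t$ which contain $\Delta$. The relations $\Sigma(g_t)$ increase with $t$. Put
\[
c(t)=\dim V_{g_t},\qquad \lambda_j=\inf\{t:c(t)\geq j\}\quad(1\leq j\leq n).
\]
The following bound corresponds to Minkowski's second theorem. Its proof replaces the counting of jets in \cite{AI} by restricted volumes.

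\begin{prop}\label{upper}
We have $v(\omega)\leq n!\,\lambda_1\cdots\lambda_n$.
\end{prop}

\begin{proof}
Let $0=c_0<c_1<\dots<c_r=n$ be the values of $c(t)$. Let $\Sigma_k$ and $W_k$ be the corresponding values of $\Sigma(g_t)$ and $V_{g_t}$, and put $s_k=c_k\lambda_{c_k}$ for $k\geq 1$. Lemmas \ref{quot} and \ref{prod} give $\Sigma_k\subset\BB_{c_kt}$ whenever $c(t)=c_k$. By Lemma \ref{diff},
\begin{equation}\label{mult}
\nu(\Phi,\Sigma_k)\geq\nu(\Phi,\Delta)-s_k\qquad(\Phi\in\PP,\ 1\leq k\leq r).
\end{equation}
We claim that $v(\omega)$ is at most the Euclidean volume of the polytope
\[
K=\{a\in\mathbb R_{\geq0}^n:\ a_1+\dots+a_{c_k}\leq s_k\text{ for }1\leq k\leq r\}.
\]
This suffices. Indeed, with $e_k=c_k-c_{k-1}$ we have $|K|\leq\prod s_k^{e_k}/e_k!$. Moreover $c_k^{e_k}/e_k!\leq c_k!/c_{k-1}!$, because $j(c_k+1-j)\geq c_k$ for $1\leq j\leq e_k$.

Let $\mathcal X$ be the blow-up of $X\times X$ along $\Delta$. Its exceptional divisor $E$ is the bundle of lines in $TX$. Put $\alpha_M=M\omega_x+\omega_y$, and let $t_M$ be the supremum of those $t$ for which $\alpha_M-tE$ is big. The case $k=r$ of \eqref{mult} gives $t_M\leq s_r$.

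For $0<t<t_M$, the divisor $E$ meets the ample locus of $\alpha_M-tE$. To see this, take a positive current for a larger value of $t$, remove its component along $E$, and form a convex combination with a K\"ahler form in $\alpha_M-\epsilon E$. By Witt Nystr\"om's theorem \cite{WN}, the derivative of $\vol(\alpha_M-tE)$ is then $-2n\vol_{\mathcal X|E}(\alpha_M-tE)$. Thus
\begin{equation}\label{slice}
\binom{2n}{n}M^n\vol(\omega)^2=\vol(\alpha_M)=2n\int_0^{t_M}\vol_{\mathcal X|E}(\alpha_M-tE)\,dt .
\end{equation}
The restricted volume is the supremum of $\int_E\langle (T|_E)^{2n-1}\rangle$ over K\"ahler currents $T\in\alpha_M-tE$ with analytic singularities not containing $E$. By \eqref{mult} and semicontinuity, each such $T|_E$ has Lelong number at least $t-s_k$ along $\mathbb P(W_k)$.

Choose a modification $X'\to X$ on which the $W_k$ extend to subbundles of the pullback of $TX$. Blow up $\mathbb P(W_1),\dots,\mathbb P(W_{r-1})$ successively in the pullback of $E$. We obtain a bundle $E'\to X'$ of toric varieties, with prime divisors $E_k$ over the $\mathbb P(W_k)$. Writing $\zeta=-E|_E$, we get
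\[
\vol_{\mathcal X|E}(\alpha_M-tE)\leq\vol_{E'}\big((M+1)\omega+\beta_t\big),\qquad \beta_t=t\zeta-\sum_{k<r}(t-s_k)_+E_k .
\]

On each fiber of $E'\to X'$, the class $\beta_t$ is nef. Indeed, since the $s_k$ increase, it is a nonnegative combination of the classes $\zeta-E_1-\dots-E_k$ with $0\leq k<r$, which define the linear projections. Its polytope is the slice $K_t=K\cap\{\sum a_j=t\}$, whose lattice-normalized volume we denote by $|K_t|$.

Adding to $\beta_t$ a small relatively ample class and then a large K\"ahler class from $X'$ makes it K\"ahler. Expanding the top power in $M$, and then letting the small class tend to zero, we find
\[
\limsup_{M\to\infty}M^{-n}\vol_{E'}\big((M+1)\omega+\beta_t\big)\leq\binom{2n-1}{n}\vol(\omega)\,(n-1)!\,|K_t| .
\]
The same expansion with one fixed K\"ahler class bounds these volumes by $O(M^n)$, uniformly for $t\leq s_r$. We may therefore divide \eqref{slice} by $M^n$ and apply Fatou's lemma. Since $\binom{2n}{n}=2\binom{2n-1}{n}$, we obtain $\vol(\omega)\leq n!\,|K|$, as claimed.
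\end{proof}

\begin{prop}\label{lower}
Let $f$ be a holomorphic fibration with general fiber $F$ of dimension $d$. Put $t_j=\inf\{t:\dim(V_f\cap V_{g_t})\geq j\}$. Then $\omega^d\cdot F\geq t_1\cdots t_d$.
\end{prop}

\begin{proof}
Fix $0<\tau_j<t_j$ and a general point $x$. Let $F$ be the fiber through $x$, and put $\varphi_j=\Phi_{\tau_j}(x,\cdot)|_F$. Near $(x,x)$ the set $\BB_{\tau_j}$ lies in $\Sigma(g_{\tau_j})$. So near $x$, the function $\varphi_j$ is locally bounded off an analytic set of dimension at most $j-1$. Its Lelong number at $x$ is at least $\tau_j$.

Any $k$ of these analytic sets meet in codimension at least $k$ in $F$. By \cite[Chapter III, \S4 and \S7]{Dem}, the product $\bigwedge_j(\omega+dd^c\varphi_j)$ is defined near $x$ and has mass at least $\prod\tau_j$ at $x$. Near $x$ it is also the weak limit, as $N\to\infty$, of the measures $\bigwedge_j(\omega+dd^c\max(\varphi_j,-N))$. These have total mass $\omega^d\cdot F$.
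\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Assume \eqref{BL}. Scaling $L$ gives $\sum p_id_i=n$. Given a fibration $g$, pass to a model on which it is a morphism. Take $L=g^*A+\epsilon\omega$ with $A$ and $\omega$ K\"ahler. As $\epsilon\to0$,
\[
v\asymp\epsilon^{\dim V_g},\qquad v_i\asymp\epsilon^{\dim(V_i\cap V_g)} .
\]
This gives (F).

Conversely, assume (F). By (P1) we may take $L=\omega$ K\"ahler. For $\Lambda$ large,
\begin{equation}\label{logint}
\int_0^\Lambda c(t)\frac{dt}{t}=n\log\Lambda-\log(\lambda_1\cdots\lambda_n).
\end{equation}
In the same way, Proposition \ref{lower} gives
\[
\int_0^\Lambda\dim(V_i\cap V_{g_t})\frac{dt}{t}\geq d_i\log\Lambda-\log(d_i!\,v_i).
\]
Integrating (F) for the fibrations $g_t$, we get $\lambda_1\cdots\lambda_n\leq\prod(d_i!\,v_i)^{p_i}$. Proposition \ref{upper} now gives \eqref{BL} with the stated constant. This constant is at most $(n!)^2$ because $(d!)^{1/d}$ increases with $d$.
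\end{proof}

\section{Curves and hypersurfaces}

Fibrations of a toric variety by orbits of subtori commute with each other. General fibrations need not commute, and this produces inequalities that cannot be seen on the tangent space.

\begin{exmple}\label{heis}
Let $X$ be a smooth projective compactification of $\mathbb C^3$, and let
\[
f_1=(y,z),\qquad f_2=(x,z-xy),\qquad f_3=(x-y,z-x^2/2).
\]
The fibers are tangent to $\partial_x$, to $\partial_y+x\partial_z$, and to the sum of these fields. The three fields span only a plane, so (T) fails for all exponents. The bracket of any two of them is $\pm\partial_z$, so at most one of them is tangent to the fibers of a nonconstant fibration. Thus (F) holds with $p_i=1$, and Theorem \ref{sharp}(b) gives
\[
\vol(L)\leq6\vol_{f_1}(L)\vol_{f_2}(L)\vol_{f_3}(L).
\]
\end{exmple}

\subsection{Chains of curves}

Each application of Lemma \ref{diff} loses some multiplicity. For curves we avoid this loss by using the Frobenius powers $\mm^{[p]}$ of maximal ideals. These ideals were used to study local positivity in \cite{MS}.

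\begin{lem}\label{frob}
Let $X$ be a projective manifold of dimension $n\geq 1$. Let $h_j:U_j\to Z_j$ be finitely many smooth projective morphisms from Zariski open subsets of $X$, whose fibers are connected curves. Assume that two general points of $X$ are joined by a chain of at most $n$ such fibers. Let $L$ be a nef $\mathbb R$-divisor class of degree at most $t$ on these curves. Then every holomorphic fibration $g:X\to Z$ satisfies
\[
v(L)\leq t^{\dim Z}v_g(L).
\]
\end{lem}

\begin{proof}
By continuity and scaling, we may assume that $L$ is an ample line bundle. Spread out all the data over a finitely generated subring of $\mathbb C$. After localizing this ring, the hypotheses hold on all geometric closed fibers; for the chain condition this follows from Chevalley's theorem. For $k\geq k_0$, with $k_0$ independent of the reduction, $kL$ has no higher cohomology on $X$ or on a general fiber of $g$.

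Take a reduction of large characteristic $p$, and let $k$ be the largest integer with $kt<p$. Put
\[
N_x=H^0(X,kL\otimes\mm_x^{[p]}).
\]
Let $x\in U_j$ and $z=h_j(x)$. The subscheme defined by $\mm_x^{[p]}$ is a relative Cartier divisor $G$ of degree $p$ on the thickened fiber over $\operatorname{Spec}\mathcal O_z/\mm_z^{[p]}$. The line bundle $kL-G$ has negative degree on the reduced fiber. Filtering by powers of $\mm_z$, we see that it has no nonzero section on the thickened fiber.

Hence $N_x$ is exactly the space of sections vanishing on the thickened fiber, and it depends only on $z$. The chain condition shows that $N_x$ is the same for all general $x$. Its elements then vanish at every general point, so $N_x=0$.

Take $x$ general, and put $b=g(x)$ and $Y=g^{-1}(b)$. Since $g^*\mm_b^{[p]}\subset\mm_x^{[p]}$, the space $H^0(X,kL)$ injects into the space of sections on the preimage of $\operatorname{Spec}\mathcal O_b/\mm_b^{[p]}$. The structure sheaf of this preimage has a filtration with $p^{\dim Z}$ quotients isomorphic to $\mathcal O_Y$. Therefore
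\[
h^0(X,kL)\leq p^{\dim Z}h^0(Y,kL).
\]
Both dimensions are given by the Hilbert polynomials in characteristic zero. Letting $p\to\infty$, so that $p/k\to t$, gives the result.
\end{proof}

\subsection{The inequality for all admissible exponents}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $I$ be the set of $i$ with $d_i=n-1$, and let $J$ be the set of remaining indices. Put $Q=\sum_{i\in I}p_i$.

Suppose first that $Q\geq1$. Given $W\subset T_xX$, let $W'$ be the intersection of the hyperplanes $V_i$, $i\in I$, that contain $W$. Replacing $W$ by $W'$ increases $\sum p_i\dim(V_i\cap W)-\dim W$ by at least $(Q-1)(\dim W'-\dim W)\geq0$. Each of the finitely many possible $W'$ has the form $V_g$. So (F) implies (T), and part (a) applies.

Now suppose that $Q<1$, and take $L=\omega$ K\"ahler. Let $g:X\dashrightarrow Z$ be the quotient by the relations $\Sigma(f_j)$, $j\in J$. By (F),
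\[
\dim Z\leq\sum_ip_i\big(d_i-\dim(V_i\cap V_g)\big)\leq Q\dim Z,
\]
so $Z$ is a point. Two general points of $X$ therefore lie on a connected curve, and $X$ is projective by \cite{Cam}.

Let $A$ be the $\mathbb R$-divisor class having the same degree as $\omega$ on every curve. It is ample by Kleiman's criterion. Since $A^n=A^{n-1}\cdot\omega$, the Khovanskii-Teissier inequality gives $A^n\geq\omega^n$.

In this proof, let $g_t$ be the quotient by the $\Sigma(f_j)$ with $j\in J$ and $v_j\leq t$. Define $c(t)$ and $\lambda_1,\dots,\lambda_n$ from these fibrations as before, and pass to a model on which they are morphisms. At each jump $t$ of $c$, apply Lemma \ref{frob} to the pullback of $A$ on a general fiber of $g_t$, fibered by $g_{t-\epsilon}$. The chain condition holds by Lemma \ref{quot}. Multiplying the resulting inequalities gives
\begin{equation}\label{box}
v\leq v(A)\leq\lambda_1\cdots\lambda_n .
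\end{equation}

Let $i\in I$ and $j\in J$. If $V_j\not\subset V_i$, then part (a) for the pair $f_i,f_j$ gives $v\leq v_iv_j$. Hence $V_{g_t}\subset V_i$ for $t<v/v_i$. For all $t$ we thus have
\[
\dim(V_i\cap V_{g_t})\geq c(t)-1_{\{t\geq v/v_i\}},\qquad \dim(V_j\cap V_{g_t})\geq1_{\{t\geq v_j\}} .
\]
Insert these bounds in (F), integrate against $dt/t$ up to a large $\Lambda$, and use \eqref{logint}. The terms in $\log\Lambda$ cancel because $\sum p_id_i=n$. What remains is
\[
(1-Q)\log(\lambda_1\cdots\lambda_n)\leq\sum_{j\in J}p_j\log v_j-\sum_{i\in I}p_i\log(v/v_i).
\]
Together with \eqref{box}, this gives $v\leq\prod v_i^{p_i}$.
\end{proof}

\section{Equality and product classes}

For convex bodies, equality in the uniform cover inequality characterizes products. In the complex setting, the proof of Theorem \ref{sharp}(a) controls only the absolutely continuous part of a current. We control the singular part by varying the Monge-Amp\`ere measure.

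We use the following results of \cite[Sections 2--4]{DDL}. They concern $\theta$-psh functions of positive non-pluripolar mass on a compact K\"ahler manifold, which are locally bounded on a dense Zariski open set.

\begin{itemize}
\item[(P4)] Functions with the same singularity type have the same mass. If $\phi_1\leq\phi_2+O(1)$ and their non-pluripolar Monge-Amp\`ere measures agree, then $\phi_1-\phi_2$ is constant.
\item[(P5)] Given $\phi$ and a smooth function $\chi$, let $\psi$ be the regularized supremum of the $\theta$-psh functions that are $\leq\chi$ and $\leq\phi+O(1)$. Then $\phi\leq\psi+O(1)$, the two functions have the same mass, and the Monge-Amp\`ere measure of $\psi$ has bounded density.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{equal}]
We may assume that $X\to\prod Y_j$ is a morphism. If $L$ contains a current of the stated form, put $w_j=\int\langle T_j^{\dim Y_j}\rangle/(\dim Y_j)!$. Then $v=\prod_jw_j$ and $v_i=\prod_{j\in I_i}w_j$, so equality holds.

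Conversely, assume equality. Let $\Omega$ be a dense Zariski open subset of the ample locus of $L$ which embeds in $\prod Y_j$.

\smallskip
\emph{Step 1: the absolutely continuous part.}
Choose smooth positive probability measures $\mu_j$ on $Y_j$, with local densities $\rho_j$, and let $\mu$ be their product. Let $T\in L$ solve $\langle T^n\rangle/n!=v\mu$. In product coordinates, put
\[
G_i=\det(H|V_i)\Big/\prod_{j\in I_i}\rho_j .
\]
By (P3) and Lemma \ref{det}(1), we have $\int G_i\,d\mu\leq v_i$ and $\prod G_i^{p_i}\geq v$ almost everywhere. Thus
\[
v^{1/P}\leq\int\prod_iG_i^{p_i/P}d\mu\leq\prod_iv_i^{p_i/P},
\]
and equality holds throughout. Equality in H\"older's inequality forces the functions $G_i/v_i$ to coincide, so $G_i=v_i$ almost everywhere. By Lemma \ref{det}(1), $H$ is block diagonal almost everywhere.

The absolutely continuous part accounts for the whole mass $v_i$. Slicing therefore shows that, on almost every fiber $F$ of $f_i$,
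\begin{equation}\label{fiberMA}
\langle (T|_F)^{d_i}\rangle/d_i!=v_i\bigotimes_{j\in I_i}\mu_j .
\end{equation}

\emph{Step 2: reduction to two factors.}
Fix $i$. Put $Y=\prod_{j\notin I_i}Y_j$ and $Z=\prod_{j\in I_i}Y_j$, of dimensions $k$ and $l$. Let $Y_z$ and $Z_y$ be the fibers of $X$ over $z\in Z$ and $y\in Y$. Let $v_Y$ and $v_Z=v_i$ be the corresponding normalized restricted volumes, and let $\mu_Z=\rho_ZdV$ be the product measure on $Z$.

Write $H_Y$ for the $Y$-block of $H$. By Step 1, $\det H/\det H_Y=v_Z\rho_Z$ almost everywhere. The function $(\det H/\det H_Y)^{1/l}$ is the $l$-th root of the determinant of a Schur complement, so it is concave and increasing in $H$. Local mollifications of $T$ therefore satisfy
\[
T_\epsilon^n/n!\geq(v_Z-o(1))\,T_\epsilon^k/k!\wedge\pr_Z^*\mu_Z .
\]
Passing to the limit on $\Omega$ and integrating gives $v\geq v_Yv_Z$. By Theorem \ref{sharp}(a), $v=v_Yv_Z$. Hence Step 1 also applies to the decomposition $Y\times Z$, with any smooth positive probability measure $\sigma$ on $Y$.

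\smallskip
\emph{Step 3: varying the measure.}
Let $T_\sigma$ be the solution for $\sigma\otimes\mu_Z$. By \eqref{fiberMA}, the restrictions of $T_\sigma$ and $T$ to almost every $Z_y$ have the same Monge-Amp\`ere measure. By (P4),
\[
T_\sigma=T+dd^cu_\sigma
\]
for a bounded function $u_\sigma$ of $y$ alone. Let $\sigma$ range over a countable set whose densities are uniformly dense among continuous probability densities. Put $T_z=T|_{Y_z}$. Call $z$ \emph{good} if $Y_z$ is a smooth modification of $Y$ meeting $\Omega$, and each $T_z+dd^cu_\sigma$ is positive with Monge-Amp\`ere measure $k!\,v_Y\sigma$. By \eqref{fiberMA}, almost every $z$ is good.

Fix a good $z$ and a point $(y_0,z)\in\Omega$, and write $T_z=\theta+dd^c\phi$. Restrict to $Y_z$ the potential of a K\"ahler current in $L$ which is smooth near $(y_0,z)$. Modify it near $y_0$ by a regularized maximum with a local solution of $\theta+dd^ch=0$. We obtain a $\theta$-psh function $\psi_0\leq\phi+O(1)$ with $\theta+dd^c\psi_0=0$ near $y_0$.

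Choose a smooth $\chi\geq\psi_0$ equal to $\psi_0$ near $y_0$, and let $\psi$ be the envelope in (P5). Then $\psi=\psi_0$ near $y_0$. Write the Monge-Amp\`ere measure of $\psi$ as $k!\,v_Y\sigma_\infty$. The probability measure $\sigma_\infty$ has bounded density on $Y_z$, hence $L^q$ density on $Y$ for some $q>1$.

Let $\sigma\to\sigma_\infty$ in $L^q$. By (P2) the $u_\sigma$ are uniformly bounded. By compactness of $\theta$-psh functions on $Y_z$, a subsequence converges almost everywhere to a bounded function $u$ on $Y$. By (P3), the Monge-Amp\`ere measure of $\phi+u$ is at least $k!\,v_Y\sigma_\infty$. The masses agree, so (P4) shows that $\phi+u-\psi$ is constant. Thus
\[
dd^cu=-T_z\quad\text{near }y_0 .
\]
In the limit we also have $T+dd^cu\geq0$, and $T_{z'}+dd^cu\geq0$ for every good $z'$. So $T_{z'}\geq T_z$ near $y_0$. By symmetry, $T_{z'}=T_z$ wherever both slices lie in $\Omega$.

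It follows that, on each product open subset of $\Omega$, the current $T-\pr_Y^*T_z$ is positive and has vanishing $Y$-block. Its mixed components therefore vanish, and so do those of $T$.

\smallskip
\emph{Step 4: conclusion.}
The sets $I_i$ separate the indices, so $T|_\Omega$ has no mixed component between two different factors. The same is true of its extension by zero to $\prod Y_j$, which is closed by the Skoda-El Mir theorem. Closedness makes each diagonal block independent of the other variables. The extension is thus of the form $\sum_j\pr_j^*T_j$.
\end{proof}

\begin{rmk}
If the $Y_j$ are curves, we may discard the atoms of the $T_j$. The Siu decomposition then shows that equality holds if and only if, on a resolution of $X\dashrightarrow\prod Y_j$, the positive part of the pullback of $L$ is a positive linear combination of fibers of the maps to the $Y_j$.
\end{rmk}

\begin{thebibliography}{HMWX26}\small

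\bibitem[AI20]{AI} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).

\bibitem[Bar98]{Bar} F.~Barthe, \emph{On a reverse form of the Brascamp-Lieb inequality}, Invent. Math. 134 (1998).

\bibitem[BCCT08]{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{The Brascamp-Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008).

\bibitem[BT95]{BT} B.~Bollob\'as and A.~Thomason, \emph{Projections of bodies and hereditary properties of hypergraphs}, Bull. London Math. Soc. 27 (1995).

\bibitem[Bou02]{Bou} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[BEGZ10]{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).

\bibitem[Cam81]{Cam} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981).

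\bibitem[CDKSY15]{CDKSY} M.~Christ, J.~Demmel, N.~Knight, T.~Scanlon and K.~Yelick, \emph{On H\"older-Brascamp-Lieb inequalities for torsion-free discrete Abelian groups}, arXiv:1510.04190.

\bibitem[DDL18]{DDL} T.~Darvas, E.~Di Nezza and C.~H.~Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[Din09]{Din} S.~Dinew, \emph{An inequality for mixed Monge-Amp\`ere measures}, Math. Z. 262 (2009).

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[GGOW18]{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira and A.~Wigderson, \emph{Algorithmic and optimization aspects of Brascamp-Lieb inequalities, via operator scaling}, Geom. Funct. Anal. 28 (2018).

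\bibitem[HMWX26]{HMWX} J.~Huh, M.~Micha{\l}ek, B.~Wang and J.~Xiao, \emph{Correlation inequalities for volume polynomials}, arXiv:2610.34562.

\bibitem[HK03]{HK} J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).

\bibitem[JL21]{JL} C.~Jiang and Z.~Li, \emph{Algebraic reverse Khovanskii-Teissier inequality via Okounkov bodies}, arXiv:2112.02847.

\bibitem[Kis78]{Kis} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).

\bibitem[LX17]{LX} B.~Lehmann and J.~Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Article 6.

\bibitem[MS14]{MS} M.~Musta\c t\u a and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. 358 (2014).

\bibitem[Nad91]{Nad} A.~M.~Nadel, \emph{The boundedness of degree of Fano varieties with Picard number one}, J. Amer. Math. Soc. 4 (1991).

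\bibitem[Nak05]{Nak} M.~Nakamaye, \emph{Seshadri constants at very general points}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[Pop16]{Pop} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[WN24]{WN} D.~Witt Nystr\"om, \emph{Deformations of K\"ahler manifolds to normal bundles and restricted volumes of big classes}, J. Differential Geom. 128 (2024).

\end{thebibliography}

\end{document}
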